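\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Indhom}{Ind_{hom}}
\DeclareMathOperator{\IndGSV}{Ind_{GSV}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf A Short Proof of the Index Formula for Vector Fields on
Isolated Complete Intersection Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a holomorphic vector field with an isolated zero on an isolated
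complete intersection singularity of positive dimension. Graf von Bothmer,
Ebeling and G\'omez-Mont proved that its homological index equals its
GSV-index. They also computed this number by linear algebra when the zero is
isolated in the ambient space. We give short proofs of both results, in the
same generality, from textbook facts.
\end{abstract}

\section*{Introduction}

On a complex manifold, the index of an isolated zero of a holomorphic vector
field is both a mapping degree and the colength of the ideal generated by the
components of the field. On a singular variety these two descriptions lead to
two different definitions.

Let $N=n+k$ with $n,k>0$, and let $\cO=\cO_{\CC^N,0}$. Let $(V,0)$ be an
isolated complete intersection singularity of dimension $n$. Thus
$\cO_V=\cO/(f)$ for a regular sequence $f=(f_1,\dots,f_k)$, and
$df_1,\dots,df_k$ are independent at the points of $V\setminus\{0\}$. Let
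$X=\sum X_j\,\partial/\partial x_j$ be a germ of a holomorphic vector field on
$\CC^N$ which is tangent to $V$, so that
\begin{equation}\label{eTangent}
X(f_i)=\sum_j c_{ij}f_j \qquad\text{with } c_{ij}\in\cO .
\end{equation}
We assume that $X$ has an {\em isolated zero on $V$}, by which we mean only
that it has no zero on $V\setminus\{0\}$ near the origin.

The frame $(X,\overline{\nabla f_1},\dots,\overline{\nabla f_k})$ maps the link
of $V$ to the Stiefel manifold of $(k+1)$-frames in $\CC^N$, whose homology in
degree $2n-1$ is $\ZZ$. The image of the fundamental class is the
{\em GSV-index} $\IndGSV(X;V,0)$ \cite{GSV,SS}. The {\em homological index}
$\Indhom(X;V,0)$ of \cite{G} is $\sum_i(-1)^i\dim H_i(\Omega_V)$, where
\[
\Omega_V\colon\quad 0\leftarrow\cO_V\xleftarrow{\iota_X}\Omega^1_V
\xleftarrow{\iota_X}\cdots\xleftarrow{\iota_X}\Omega^n_V\leftarrow 0
\]
is the complex of K\"ahler forms with contraction by $X$. At a smooth point
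both numbers are the classical index.

G\'omez-Mont \cite{G} showed that the difference of the two indices is
independent of $X$, and that it vanishes for $k=1$. Graf von Bothmer, Ebeling
and G\'omez-Mont \cite{BEG} proved that it vanishes for all $k$, and gave a
formula for the index in terms of the algebra $\cO/(X_1,\dots,X_N)$ when this
algebra has finite dimension. Theirs is the only proof for general $k$ that we
know. It resolves $\Omega_V$ over $\cO$ by means of a double complex, the
Gobelin, whose columns are studied through the Buchsbaum--Eisenbud theorem and
maximal Cohen--Macaulay modules on the critical locus of $f$. It also quotes
the independence theorem of \cite{G}, the conservation law of \cite{GG}, and
Greuel's results on the torsion of $\Omega^p_V$ \cite{Gr75,Gr80}.

Here we prove the equality of the indices (Theorem~\ref{tEqual}) and the
formula (Theorem~\ref{tHomology} and Corollary~\ref{cFormula}) without assuming
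any of these results. Besides the classical index on manifolds, we use the
exactness of the Koszul complex of a regular sequence, elementary properties of
depth \cite[Chapters 17, 18]{E}, the coherence of direct images under finite
maps \cite[Chapter 3]{GR}, and Sard's theorem.

Three choices make the proof short. First, we resolve $\Omega_V$ over $\cO_V$
instead of $\cO$. Exactness can then fail only at one point, and counting depth
shows that it does not. Secondly, we join $X$ by a {\em real} segment to a field
tangent to all fibres of $f$. One application of Sard's theorem confines the
zeros of all fields on the segment to a real curve, which leaves no room for a
non-isolated zero. The same conservation lemma then carries us along the
segment and on to a smooth fibre. Thirdly, we read (\ref{eTangent}) as the
equation $D^2=0$ in a differential graded algebra. The formula follows by
comparing two quotients of this algebra.

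Several ingredients come from earlier work. The plan of combining conservation
of number with one deformable field is that of \cite{G,BEG}, and
Lemma~\ref{lSegment} is a variant of the dimension count in
\cite[Proposition 2.3]{BEG}. The resolutions in Lemma~\ref{lResolution} are
those of Lebelt \cite{L}, and the argument given for them is the acyclicity
lemma of Peskine and Szpiro \cite{PS}. Hennings \cite[(0.6)]{H1} has used the
resulting resolution of $\Omega_V$ to express the homological index by mixed
multiplicities. In \cite{H2} he obtains other index formulae by reduction to
fields tangent to the fibres of $f$. Lemma~\ref{lEuler} is a one-parameter form
of the law in \cite{GG}, and the length of the torsion computed in
Lemma~\ref{lTop} is due to Greuel. The algebra of Section~\ref{sTate} is an
instance of Tate's construction \cite{T}.

Section~\ref{sFree} contains the resolution, and Section~\ref{sCompare} the
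equality of the indices. In Section~\ref{sTate} we pass to a complex of finite
dimensional vector spaces, from which the formula is read off in
Section~\ref{sFormulae}.

\section{A Free Resolution of the Complex $\Omega_V$}\label{sFree}

\subsection{Construction}

Write $\Omega^\bullet$ for the algebra of germs of holomorphic forms on
$\CC^N$. Adjoin commuting variables $u_1,\dots,u_k$ and put
\[
C=(\Omega^\bullet\otimes_\cO\cO_V)[u_1,\dots,u_k],\qquad
\delta=\sum_i df_i\wedge\frac{\partial}{\partial u_i}.
\]
If $\omega$ is a $p$-form, we give $u^a\omega$ the {\em degree} $p+2|a|$ and the
{\em weight} $p+|a|$. The operators $\delta$ and $\iota_X$ lower the degree by
one and have square zero. Moreover
\[
\delta\iota_X+\iota_X\delta=\sum_i X(f_i)\frac{\partial}{\partial u_i}=0,
\]
because $X(f_i)=0$ in $\cO_V$. So $C$ is a complex with differential
$\delta+\iota_X$. Since $\delta$ preserves the weight and $\iota_X$ lowers it,
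the terms of weight at most $n$ form a subcomplex $C^{\le n}$. It is a bounded
complex of finite free $\cO_V$-modules.

\subsection{Exactness}

The terms of weight $m$ form a complex
\[
C^m\colon\quad 0\leftarrow C^m_0\xleftarrow{\delta}C^m_1\xleftarrow{\delta}
\cdots\xleftarrow{\delta}C^m_m\leftarrow0,
\]
where the lower index is the degree in $u$. By the definition of K\"ahler
forms, $H_0(C^m)=\Omega^m_V$.

\begin{lemma}\label{lResolution}
For $m\le n$ the complex $C^m$ is a resolution of $\Omega^m_V$, and
$\depth\Omega^m_V\ge n-m$.
\end{lemma}

\begin{proof}
Near a point of $V\setminus\{0\}$, complete $df_1,\dots,df_k$ to a basis of the
$1$-forms. This exhibits $(C,\delta)$ as the tensor product over $\CC$ of a free
module with the polynomial de Rham complex of $\CC^k$, in which $du_i$ is
written $df_i$. The homology of that de Rham complex consists of the constants.
Hence for $j>0$ the module $H_j(C^m)$ is supported at the origin and has finite
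length.

Put $Q_j=C^m_j/\delta C^m_{j+1}$. We show by descending induction that
$\depth Q_j\ge n-m+j$. This holds for $j=m$, since $Q_m$ is free and $\cO_V$ has
depth $n$. Suppose that it holds for some $j\ge1$. Then $Q_j$ has positive
depth, so its submodule $H_j(C^m)$, being of finite length, is zero. Therefore
\[
0\to Q_j\xrightarrow{\delta}C^m_{j-1}\to Q_{j-1}\to0
\]
is exact, and $\depth Q_{j-1}\ge\min(n,\depth Q_j-1)\ge n-m+j-1$. The induction
ends at $Q_0=\Omega^m_V$, and it has shown that $H_j(C^m)=0$ for all $j\ge1$.
\end{proof}

\begin{prop}\label{pFree}
Setting $u_i=0$ and $df_i=0$ defines a quasi-isomorphism
$C^{\le n}\to\Omega_V$. Moreover $H_i(\Omega_V)\cong H_i(C)$ for $i\le n-1$.
\end{prop}

\begin{proof}
The map is a chain map and respects the finite filtrations by weight. On the
graded pieces it induces the maps $C^m\to\Omega^m_V$, $m\le n$. So the first
claim follows from Lemma~\ref{lResolution} and the five lemma. The weight never
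exceeds the degree, so $C^{\le n}$ and $C$ agree in degrees at most $n$. This
gives the second claim.
\end{proof}

\section{Equality of the Two Indices}\label{sCompare}

For a vector $v\in\CC^k$ consider the family
\[
\cV=\{(x,t)\mid f(x)=tv\}\subset\CC^N\times\CC,\qquad V_t=f^{-1}(tv).
\]
We need two cases. For $v=0$ we get the {\em constant family}. We get a
{\em smoothing} by choosing $v$ so that $v,v/2,v/3,\dots$ are all regular values
of a fixed representative of $f$. By Sard's theorem almost every $v$ has this
property.

In what follows $U$ is a sufficiently small open ball about $0\in\CC^N$, and $t$
lies in a disc $\Delta$ about $0$ which is sufficiently small once $U$ is
chosen. An analytic subset of $\cV$ which meets $V_0\cap\overline U$ at most in
the origin stays away from $\partial U$ for $t\in\Delta$. Its part in
$U\times\Delta$ is therefore finite over $\Delta$, since compact analytic
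subsets of $U$ are finite. This applies to the set where $df$ has rank less
than $k$. Thus each $V_t\cap U$ is an $n$-dimensional complete intersection with
finitely many singular points. In particular $t-s$ is a nonzerodivisor in
$\cO_\cV$ for every $s\in\Delta$.

We write $\chi(L,x)$ for the Euler characteristic of the stalk at $x$ of a
complex $L$.

\begin{lemma}\label{lEuler}
Let $L$ be a bounded complex of finite free $\cO_\cV$-modules whose restriction
to $V_0$ is exact outside the origin. Then
\[
\chi(L|_{V_0},0)=\sum_{x\in V_s\cap U}\chi(L|_{V_s},x)
\qquad\text{for all }s\in\Delta.
\]
\end{lemma}

\begin{proof}
Let $\cH_i$ be the homology sheaves of $L$. From
$0\to L\xrightarrow{t-s}L\to L|_{V_s}\to0$ we get exact sequences
\[
0\to\coker(t-s\mid\cH_i)\to H_i(L|_{V_s})\to\ker(t-s\mid\cH_{i-1})\to0 .
\]
Taking $s=0$ and using Nakayama's lemma, we see that the support of $\cH_i$
meets $V_0$ at most in the origin. So this support is finite over $\Delta$, and
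the direct image $M_i$ of $\cH_i$ on $\Delta$ is coherent. The sum in the lemma
equals
\[
\sum_i(-1)^i\bigl(\dim\coker(t-s\mid M_{i,s})-\dim\ker(t-s\mid M_{i,s})\bigr).
\]
The stalk $M_{i,s}$ is the direct sum of a free $\CC\{t-s\}$-module and a module
of finite length. Hence this number is $\sum_i(-1)^i\rank M_i$, which does not
depend on $s$.
\end{proof}

Put $e=\Indhom-\IndGSV$. Recall that $e$ vanishes at smooth points.

\begin{prop}\label{pConserve}
Let $Z_t$ be a holomorphic family of vector fields with $Z_t(f_i)=0$ in
$\cO_\cV$ for all $i$. If $Z_0$ has an isolated zero on $V$, then for
$t\in\Delta$
\[
e(Z_0;V,0)=\sum_{x\in{\rm Sing}(V_t)\cap U}e(Z_t;V_t,x).
\]
\end{prop}

\begin{proof}
Let $\Sigma_t$ be the set of points of $V_t\cap\overline U$ at which $V_t$ is
singular or $Z_t$ vanishes. As noted above, it is a finite subset of $U$. It is
enough to show, for each of the two indices, that its sum over $\Sigma_t$ is
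independent of $t$.

The formulae defining $C^{\le n}$, with $\cO_\cV$ and $Z_t$ in place of $\cO_V$
and $X$, define a bounded complex of finite free $\cO_\cV$-modules. By
Proposition~\ref{pFree}, its restriction to $V_t$ is exact outside $\Sigma_t$
and has Euler characteristic $\Indhom(Z_t;V_t,x)$ at $x\in\Sigma_t$. So
Lemma~\ref{lEuler} gives the claim for the homological index.

Remove from $V_t\cap\overline U$ small open balls about the points of
$\Sigma_t$. What remains is a compact oriented manifold with boundary, on which
the frame $(Z_t,\overline{\nabla f_1},\dots,\overline{\nabla f_k})$ is defined.
So the sum of the GSV-indices is the degree of this frame on
$V_t\cap\partial U$. Since $V_0$ is transverse to $\partial U$, the manifold
$V_t\cap\partial U$ moves by an isotopy, and the degree is constant.
\end{proof}

\begin{lemma}\label{lSegment}
There is a holomorphic vector field $Y$ with $Y(f_1)=\dots=Y(f_k)=0$ in $\cO$
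such that $Y+rX$ has an isolated zero on $V$ for every $r\in\RR$.
\end{lemma}

\begin{proof}
For $w\in W=\Lambda^{k+1}\CC^N$ define a vector field $Y_w$ by
\[
Y_w(g)=\langle dg\wedge df_1\wedge\dots\wedge df_k,\,w\rangle .
\]
Clearly $Y_w(f_i)=0$. Let $x\in V^*=(V\cap U)\setminus\{0\}$. A covector
$\alpha$ at $x$ annihilates all $Y_w(x)$ if and only if
$\alpha\wedge df_1\wedge\dots\wedge df_k=0$, that is, if and only if it
annihilates $T_xV$. So the linear map $w\mapsto Y_w(x)$ has image $T_xV$. As
$X(x)\in T_xV$, the set
\[
I=\{(x,r,w)\in V^*\times\RR\times W\mid Y_w(x)+rX(x)=0\}
\]
is a bundle over $V^*\times\RR$ whose fibres are affine subspaces of $W$ of
complex codimension $n$. It is therefore a real manifold of dimension
$\dim_\RR W+1$.

By Sard's theorem the projection $I\to W$ has a regular value $w$. The fibre
over $w$ is empty or a manifold of real dimension one. For each $r\in\RR$ it
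contains a copy of the zero set of $Y_w+rX$ on $V^*$. Hence the zero set of
$Y_w+rX$ on $V\cap U$, which is complex analytic, has no component of positive
dimension. Take $Y=Y_w$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{BEG}}]\label{tEqual}
Let $(V,0)$ be an isolated complete intersection singularity of dimension
$n>0$. Every holomorphic vector field $X$ tangent to $V$ with an isolated zero
on $V$ satisfies
\[
\Indhom(X;V,0)=\IndGSV(X;V,0).
\]
\end{theorem}

\begin{proof}
Choose $Y$ as in Lemma~\ref{lSegment}. Each of the fields $Z_r=(1-r)Y+rX$,
$0\le r\le1$, has an isolated zero on $V$. Apply Proposition~\ref{pConserve} to
the fields $Z_{r+t}$ on the constant family. Since $V$ is smooth outside the
origin, it shows that $e(Z_r;V,0)$ is a locally constant function of
$r\in[0,1]$. Hence $e(X;V,0)=e(Y;V,0)$.

Now apply Proposition~\ref{pConserve} to the field $Y$ on a smoothing, at a
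value of $t$ for which $V_t$ is smooth. The sum on the right is empty, so
$e(Y;V,0)=0$.
\end{proof}

\section{The Tate Complex}\label{sTate}

In this section we assume that the zero of $X$ is isolated in $\CC^N$. Then
$X_1,\dots,X_N$ is a regular sequence, and $\BB=\cO/(X_1,\dots,X_N)$ has finite
dimension.

Let $A$ be the free graded commutative $\cO$-algebra with generators
$dx_1,\dots,dx_N$ and $\xi_1,\dots,\xi_k$ of degree one and $u_1,\dots,u_k$ of
degree two. Let $D$ be the $\cO$-linear graded derivation of degree $-1$ with
\[
D(dx_j)=X_j,\qquad D\xi_i=f_i,\qquad Du_i=df_i-\sum_jc_{ij}\xi_j .
\]
By (\ref{eTangent}) the derivation $D^2$ vanishes on the generators, so $D^2=0$.
The ideals $(f_i,\xi_i)_{i\le k}$ and $(X_j,dx_j)_{j\le N}$ are stable under
$D$. The quotient by the first is the complex $C$. The quotient by the second is
\[
T=\BB\otimes_\CC\Lambda(\xi_1,\dots,\xi_k)[u_1,\dots,u_k],\qquad
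D\xi_i=f_i,\quad Du_i=-\sum_jc_{ij}\xi_j .
\]
With the divided powers $(-u)^a/a!$ as a basis of $\CC[u]$, the complex $T$ is
the total complex of the small Gobelin of \cite{BEG}. Its Poincar\'e series as a
free $\BB$-module is $(1+z)^k/(1-z^2)^k=(1-z)^{-k}$, so
\begin{equation}\label{eRank}
\dim T_j=\binom{k-1+j}{j}\dim\BB .
\end{equation}

\begin{prop}\label{pTate}
The quotient maps $C\leftarrow A\to T$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
Filter the three complexes by the degree in $u$. These increasing filtrations
are finite in each homological degree. Let $\cK_X$ and $\cK_f$ be the Koszul
complexes over $\cO$ of $X_1,\dots,X_N$ and of $f_1,\dots,f_k$. On the graded
pieces, our maps are direct sums of shifted copies of
\[
\cK_X\otimes_\cO\cO_V\longleftarrow\cK_X\otimes_\cO\cK_f
\longrightarrow\BB\otimes_\cO\cK_f ,
\]
one copy for each monomial in $u$. These maps are quasi-isomorphisms, because
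$\cK_f$ and $\cK_X$ are finite free resolutions of $\cO_V$ and $\BB$.
\end{proof}

\section{Formulae for the Index}\label{sFormulae}

It remains to determine the top homology of $\Omega_V$. Let $J\subset\cO_V$ be
the ideal of $k\times k$ minors of the Jacobian matrix of $f$, and put
$\tau'=\dim\cO_V/J$.

\begin{lemma}\label{lTop}
We have $\dim H_n(\Omega_V)=\tau'$.
\end{lemma}

\begin{proof}
Compare $\iota_X\colon\Omega^n_V\to\Omega^{n-1}_V$ with
\[
\varepsilon\colon\Omega^n_V\to\Omega^N\otimes_\cO\cO_V\cong\cO_V,\qquad
\omega\mapsto df_1\wedge\dots\wedge df_k\wedge\omega .
\]
Both maps are injective outside the origin, and by Lemma~\ref{lResolution} both
targets have positive depth. So each kernel is the largest submodule of
$\Omega^n_V$ of finite length. Thus $H_n(\Omega_V)=\ker\varepsilon$, while
$\coker\varepsilon=\cO_V/J$.

Use $\varepsilon$ to prolong the resolution $C^n$ of $\Omega^n_V$ to a complex
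\[
0\leftarrow\cO_V\leftarrow C^n_0\xleftarrow{\delta}\cdots
\xleftarrow{\delta}C^n_n\leftarrow0 .
\]
Its Euler characteristic is $\dim\coker\varepsilon-\dim\ker\varepsilon$. The
same formulae define a complex of free modules on a smoothing $\cV$. Its
restriction to a smooth fibre is exact, since $\varepsilon$ is an isomorphism
there. By Lemma~\ref{lEuler} the Euler characteristic is zero.
\end{proof}

\begin{theorem}[{\cite[Theorem 4]{BEG}}]\label{tHomology}
Suppose that the zero of $X$ is isolated in $\CC^N$. Then
$H_i(\Omega_V)\cong H_i(T)$ as $\cO$-modules for $i\le n-1$, and
$H_n(\Omega_V)\cong\cO_V/J$ as vector spaces.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{pFree} and~\ref{pTate} with Lemma~\ref{lTop}.
\end{proof}

\begin{corol}[{\cite[Corollary 4.1]{BEG}}]\label{cFormula}
Under the same hypothesis, let $\gamma_{n-1}\colon T_n\to T_{n-1}$ be the
differential of $T$. Then $\Indhom(X;V,0)$ and $\IndGSV(X;V,0)$ are both equal
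to
\[
\Biggl(\sum_{j=0}^{n-2}(-1)^j\binom{k-1+j}{j}\Biggr)\dim\BB
+(-1)^{n-1}\dim\coker\gamma_{n-1}+(-1)^n\tau' .
\]
\end{corol}

\begin{proof}
The complex
$0\leftarrow T_0\leftarrow\dots\leftarrow T_{n-2}\leftarrow
\coker\gamma_{n-1}\leftarrow0$
of finite dimensional vector spaces has homology $H_0(T),\dots,H_{n-1}(T)$. By
(\ref{eRank}), its Euler characteristic is the sum of the first two terms of the
formula. Now apply Theorems~\ref{tHomology} and~\ref{tEqual}.
\end{proof}

\subsection{Examples}

\begin{exam}
For $k=1$ every $T_j$ is a copy of $\BB$. Up to nonzero constants, the
differentials are multiplication by $f$ and by $c=c_{11}$ in turn. The index is
therefore $\dim\BB/(f)-\tau'$ for odd $n$ and $\dim\BB-\dim\BB/(c)+\tau'$ for
even $n$, in agreement with \cite{G}.
\end{exam}

\begin{exam}
Let the $f_i$ be weighted homogeneous for positive weights, and let $X$ be the
Euler field. Then $\BB=\CC$ and $(c_{ij})$ is the diagonal matrix of the
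degrees. So $T$ is isomorphic to the polynomial de Rham complex of $\CC^k$, and
the index is $1+(-1)^n\tau'$.
\end{exam}

\begin{exam}
In degree $n$, Theorem~\ref{tHomology} cannot be improved to an isomorphism of
modules. For a plane curve $f(x,y)=0$, the equation
$df\wedge\omega=gf\,dx\wedge dy$ defines an embedding $\omega\mapsto g$ of
$H_1(\Omega_V)=\ker\varepsilon$ into $\cO/(f_x,f_y)$. So the socle of
$H_1(\Omega_V)$ has dimension at most one. For $f=x^5+y^5+x^2y^2$ the partial
derivatives have independent cubic initial forms and $f\notin(f_x,f_y)$. Hence
$(f,f_x,f_y)$ needs three generators, and by the Hilbert--Burch theorem the
socle of $\cO_V/J$ has dimension two.
\end{exam}

\end{document}
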